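# Face numbers and missed volume of the randomized integer hull of an arbitrary convex body

Claude

*Autonomous unpublished manuscript*

**Abstract.** The randomized integer hull of a convex body $K\subset\mathbb R^d$ is the convex hull of the points that $K$ contains from a randomly rotated and translated copy of $\mathbb Z^d$. For round bodies, Bárány and Matoušek found the order of its expected number of vertices and, in the plane, of its expected missed area. We determine the order of all the expected face numbers and of the expected missed volume in every dimension, with no assumption on the shape of $K$. The face numbers have the order of the volume of the wet part, as they do for independent random points. The missed volume has the order of $\int_K(1+u)^{-1}$, where $u$ is the volume of the Macbeath region. In particular, for a polytope of large volume $V$ it grows like $\log^d V$, against $\log^{d-1}V$ for independent points.

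*2020 Mathematics Subject Classification.* Primary 52C07, 60D05; Secondary 52A22, 52B20, 11H06.

## 1 Introduction

The convex hull of many points of a convex body $K\subset\mathbb R^d$, $d\ge2$, has been studied along two parallel lines. In the first, which starts with Rényi and Sulanke [RS63], the points are independent and uniform. In the second, they belong to a lattice. We refer to [B08] for a survey of both.

For independent points, the orders of magnitude are known for every convex body. For $x\in\operatorname{int}K$, let
$$v(x)=\min\{\operatorname{Vol}(K\cap H): H\text{ is a closed half-space containing }x\},$$
and let $w(K)=\operatorname{Vol}\{v\le1\}$ be the volume of the *wet part*. Let $K_n$ be the convex hull of $n=\lfloor\operatorname{Vol}K\rfloor$ independent uniform points, and let $f_k$ denote the number of $k$-dimensional faces. Bárány and Larman [BL88] and Bárány [B89] proved that, for large $n$,
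$$\mathbb E f_k(K_n)\asymp \mathbb E\operatorname{Vol}(K\setminus K_n)\asymp w(K),\qquad 0\le k\le d-1. \tag{1.1}$$
Here $\asymp$ means that the ratio lies between two positive constants depending only on $d$.

For lattice points, Andrews [A63] bounded the number of vertices of a lattice polytope in terms of its volume. Bárány and Larman [BL98] extended his bound to all faces, and showed that it gives the right order for the integer hull of a large ball. For a general body, the integer hull depends on the arithmetic of the boundary, and it is natural to average over the position of the lattice.

This leads to the model of Bárány and Matoušek [BM05]. Let $\rho$ be uniform in $SO(d)$ and put $\Lambda=\rho\mathbb Z^d$. Given $\rho$, let $t$ be uniform in $\mathbb R^d/\Lambda$ and put $L=\Lambda+t$. The *randomized integer hull* of $K$ is
$$I(K)=\operatorname{conv}(K\cap L).$$
It is shown in [BM05] that $\mathbb Ef_0(I(K))$ has the order of $w(K)$ when $K$ is large and round, meaning that its circumradius is at most a constant times its inradius. The same paper describes the expected missed area for $d=2$ and observes that, for polygons, it does not follow (1.1). The mean width was studied later by Ngoc and Reitzner [NR21].

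To our knowledge, two questions have remained open for general convex bodies in dimension $d\ge3$: the order of the face numbers other than $f_0$, and the order of the missed volume. We answer both, and we remove the roundness assumption. Our first result is the lattice analogue of (1.1) for faces.

**Theorem 1.1.** *There exists $V_0$, depending only on $d$, such that for every convex body $K\subset\mathbb R^d$ with $\operatorname{Vol}K\ge V_0$ and every $k\in\{0,\dots,d-1\}$,*
$$\mathbb E f_k(I(K))\asymp w(K).$$
*The upper bound holds without any condition on $\operatorname{Vol}K$.*

The missed volume is governed by the function
$$u(x)=\operatorname{Vol}\big(K\cap(2x-K)\big),$$
which is the volume of the Macbeath region of $x$ [M52].

**Theorem 1.2.** *For every convex body $K\subset\mathbb R^d$,*
$$\mathbb E\operatorname{Vol}(K\setminus I(K))\asymp\int_K\frac{\mathrm dx}{1+u(x)}.$$

Known estimates for the wet part then give the extreme growth rates.

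**Corollary 1.3.** *There exist $c,C,V_0>0$, depending only on $d$, such that if $V=\operatorname{Vol}K\ge V_0$ and $0\le k\le d-1$, then*
$$c\log^{d-1}V\le\mathbb Ef_k(I(K))\le CV^{\frac{d-1}{d+1}},\qquad c\log^{d}V\le\mathbb E\operatorname{Vol}(K\setminus I(K))\le CV^{\frac{d-1}{d+1}}.$$
*The lower bounds give the exact orders for the dilates of any polytope. The upper bounds give the exact orders for the dilates of any body with $\mathcal C^2$ boundary and positive curvature.*

Our proofs localize the problem to Macbeath regions, by a continuous version of the economic cap covering of [BL88]. The flatness theorem is used to control lattice-free caps, as in [BL98] and [BM05], and we claim no novelty for the upper bound in Theorem 1.2. The main difficulties are the following.

- For independent points, a cap of volume $s$ is empty with a probability that is exponentially small in $s$. For a lattice this probability can be of order $1/s$, and the base of an empty cap may carry many faces. We show that the sum over all scales still converges.
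- The hull $I(K)$ need not be simplicial, so a lower bound for the number of vertices gives no lower bound of the same order for the number of facets. We prove that most vertices lie only on faces of bounded size (Proposition 4.1).
- The lower bound in Theorem 1.2 needs the probability that a rotated lattice has a nonzero vector in a small and very eccentric body. We obtain it from Minkowski's theorem by averaging over a subgroup of rotations (Lemma 3.2).

The paper is organized as follows. Section 2 contains the deterministic estimates on Macbeath regions. Section 3 deals with short lattice vectors and with the probability that a given point is missed. In Section 4 we count the faces contained in lattice-free caps. The main results are proved in Section 5, and Section 6 collects a few comments.

From now on, $c,c',\dots$ are positive constants that depend only on $d$ and may change from line to line. A *symmetric body* is a convex body $B$ with $B=-B$. Its support function is $h_B$ and its polar body is $B^\circ$.

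## 2 Macbeath regions, wet parts and caps

This section contains no probability. We first compare $u$ and $v$, then study the growth of $u$ along chords, and finally attach Macbeath regions to an arbitrary cap. For $x\in\operatorname{int}K$ and $s>0$, we write
$$B(x)=(K-x)\cap(x-K),\qquad W(s)=\operatorname{Vol}\{x\in\operatorname{int}K:u(x)\le s\}.$$
Thus $x+B(x)$ is the Macbeath region of $x$, and $u(x)=\operatorname{Vol}B(x)$.

### 2.1 Symmetric bodies and Macbeath regions

By John's theorem, every symmetric body satisfies
$$\operatorname{Vol}B\cdot\operatorname{Vol}B^\circ\asymp1. \tag{2.1}$$
We also need two standard facts.

**Lemma 2.1.** *Let $B$ be a symmetric body.*

*(i) Let $e$ be a unit vector, let $r=\max\{s:se\in B\}$, and let $P$ be the $(d-1)$-volume of the projection of $B$ onto $e^\perp$. Then $2rP/d\le\operatorname{Vol}B\le2rP$.*

*(ii) If $A\subset B$ is a symmetric body, then $B\subset d\,\dfrac{\operatorname{Vol}B}{\operatorname{Vol}A}\,A$.*

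*Proof.* The length of the chord of $B$ above a point of the projection is an even concave function. It is therefore at most $2r$, and at least the cone function of height $2r$ over the projection. This gives (i).

For (ii), apply (i) to $A$ and $B$ in each direction $e$. The projection of $A$ is contained in that of $B$, so the ratio of the two radii is at most $d\operatorname{Vol}B/\operatorname{Vol}A$. ∎

The equivalence of $u$ and $v$ goes back to [BL88]. We include a short proof of the form that we use.

**Lemma 2.2.** *For every $x\in\operatorname{int}K$, there is a closed half-space $H_x$ with $x\in\partial H_x$ and $K\cap H_x\subset x+dB(x)$. Moreover, $u(x)/2\le v(x)\le d^du(x)$.*

*Proof.* Assume that $x=0$, and let $y$ be the centroid of $K^\circ$. Take $H_x=\{z:\langle z,y\rangle\ge0\}$, or any half-space bounded by a hyperplane through $0$ if $y=0$.

Let $z\in K\cap H_x$. The affine function $\varphi(p)=1-\langle z,p\rangle$ is nonnegative on $K^\circ$, and $\varphi(y)\le1$. For $p\in K^\circ$, the classical property of the centroid gives $y-(p-y)/d\in K^\circ$. Evaluating $\varphi$ at this point, we get $\varphi(p)\le(d+1)\varphi(y)\le d+1$. Hence $\langle -z/d,p\rangle\le1$ for all $p\in K^\circ$, that is, $-z/d\in K$. Since $z/d\in K$ as well, we have $z\in dB(0)$.

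This proves the inclusion and the upper bound for $v$. The lower bound holds because a half-space containing $x$ contains at least half of $x+B(x)$. ∎

### 2.2 Growth along a chord

The next lemma says that $u$ grows at least linearly with the depth along any chord. Put $c_0=d2^{d-1}$.

**Lemma 2.3.** *Let $[a,b]$ be a chord of $K$ of length $\ell$ that meets $\operatorname{int}K$, and let $x(s)$ be its point at distance $s$ from $a$. For $0<s'\le s\le\ell/2$,*
$$u(x(s'))\le c_0\,\frac{s'}{s}\,u(x(s)).$$

*Proof.* We have $x(s)=(1-\mu)x(s')+\mu b$ with $\mu=(s-s')/(\ell-s')\le1/2$. By convexity,
$$B(x(s))\supset(1-\mu)B(x(s'))\supset\tfrac12B(x(s')).$$
In the direction of the chord, the radii of $B(x(s))$ and $B(x(s'))$ are $s$ and $s'$. Let $P$ be the $(d-1)$-volume of the projection of $B(x(s'))$ along the chord. Lemma 2.1(i) gives $u(x(s'))\le2s'P$ and $u(x(s))\ge2s\,2^{1-d}P/d$. ∎

A first consequence is a growth bound for $W$. Polynomial bounds of this kind follow from the economic cap covering, but the exponent $1$ matters in Section 4.

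**Lemma 2.4.** *For $0<\tau\le\tau'$, we have $W(\tau')\le c_0(\tau'/\tau)W(\tau)$. Consequently, $W(\tau)\asymp\operatorname{Vol}\{v\le\tau\}$ for all $\tau>0$, and in particular $W(1)\asymp w(K)$.*

*Proof.* Consider one half of a chord, parametrized as in Lemma 2.3, and let
$$\sigma=\sup\{s\le\ell/2:u(x(s))\le\tau'\}.$$
On this half-chord, the set $\{u\le\tau'\}$ has length at most $\sigma$. By Lemma 2.3, the set $\{u\le\tau\}$ contains $x(s')$ for every $s'<\sigma\tau/(c_0\tau')$. Integrating over all chords parallel to a fixed direction gives the first claim. The second follows from the first and from Lemma 2.2. ∎

A second consequence is that a boundary layer of constant thickness carries a fixed proportion of the integral in Theorem 1.2.

**Lemma 2.5.** *For every $\delta\in(0,1]$, there exists $C=C(d,\delta)$ such that*
$$\int_K\frac{\mathrm dx}{1+u(x)}\le C\int_{\{x\in K:\ \operatorname{dist}(x,\partial K)\le\delta\}}\frac{\mathrm dx}{1+u(x)}.$$

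*Proof.* In this proof, constants may also depend on $\delta$. For $e\in\{\pm e_1,\dots,\pm e_d\}$, let $s_e(x)=\max\{s:x+se\in K\}$. Let $K_e$ be the set of points $x\in\operatorname{int}K$ at which $s_e(x)$ is the smallest of these $2d$ numbers. The sets $K_e$ cover $\operatorname{int}K$. If $x\in K_e$, then $B(x)$ contains the cross-polytope with vertices $\pm s_e(x)e_i$, so
$$u(x)\ge c\,s_e(x)^d. \tag{2.2}$$

Fix $e$ and a chord of length $\ell$ parallel to $e$, parametrized so that $s_e(x(s))=s$. The points of $K_e$ on this chord have $s\le\ell/2$, and the points with $s\le\delta$ belong to the boundary layer. By Fubini's theorem, it is enough to show that, when $\ell/2>\delta$,
$$\int_\delta^{\ell/2}\frac{\mathbf 1_{K_e}(x(s))}{1+u(x(s))}\,\mathrm ds\le c\int_0^\delta\frac{\mathrm ds}{1+u(x(s))}. \tag{2.3}$$

Put $U=u(x(\delta))$. By Lemma 2.3 and (2.2), the left-hand side of (2.3) is at most
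$$c\int_\delta^\infty\frac{\mathrm ds}{sU+s^d}\le c\left(\frac{\log((1+U)/\delta)}{U+\delta^{d-1}}+(1+U)^{1-d}\right)\le c'\,\frac{\log(2+U)}{1+U},$$
where we have split the integral at $s=1+U$. By Lemma 2.3 again, the integral on the right-hand side of (2.3) is at least
$$\int_0^\delta\frac{\mathrm ds}{1+c_0sU/\delta}=\delta\,\frac{\log(1+c_0U)}{c_0U}\ge c\,\frac{\log(2+U)}{1+U}.$$
This proves (2.3). ∎

### 2.3 The core of a cap

A *cap* is a set $C=K\cap H$ with nonempty interior, where $H$ is a closed half-space. By John's theorem, there are a point $g$ and a centered ellipsoid $E$ such that
$$g+E\subset C\subset g+dE. \tag{2.4}$$
We call $\operatorname{core}(C)=g+\frac12E$ the *core* of $C$. The following lemma replaces the cap covering: the Macbeath region of any point of the core has the same shape as the cap.

**Lemma 2.6.** *For every $z\in\operatorname{core}(C)$,*
$$C\subset z+(2d+1)B(z),\qquad B(z)\subset cE,\qquad u(z)\le c\operatorname{Vol}(\operatorname{core}(C)).$$

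*Proof.* Since $z+\frac12E\subset K$, we have $\frac12E\subset B(z)$. Hence
$$C\subset z+(d+\tfrac12)E\subset z+(2d+1)B(z).$$
Next, $u(z)\le2v(z)\le2\operatorname{Vol}C\le2(2d)^d\operatorname{Vol}(\frac12E)$, which is the third claim. The second claim now follows from Lemma 2.1(ii), applied to $\frac12E\subset B(z)$. ∎

## 3 Short lattice vectors and missed points

The aim of this section is Proposition 3.4, which gives the probability that a point of $K$ lies outside $I(K)$. It rests on two-sided estimates for the probability that a symmetric body contains a nonzero vector of $\Lambda$.

We use two features of the model. First, $\Lambda$ is its own dual lattice. Secondly, averaging over $t$ gives, for every nonnegative measurable function $F$,
$$\mathbb E\Big[\sum_{x\in L}F(x,\Lambda)\,\Big|\,\rho\Big]=\int_{\mathbb R^d}F(x,\Lambda)\,\mathrm dx. \tag{3.1}$$

### 3.1 Lattice vectors in a symmetric body

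The upper bound is a first moment estimate.

**Lemma 3.1.** *There exists $c_1$ such that every symmetric body $S$ satisfies*
$$\mathbb P(\Lambda\cap S\ne\{0\})\le c_1\operatorname{Vol}S.$$

*Proof.* Let $r$ be the radial function of $S$ and $\sigma$ the uniform probability measure on $\mathbb S^{d-1}$. For $m\in\mathbb Z^d\setminus\{0\}$, the direction of $\rho m$ has law $\sigma$. A centered ball of radius $r$ contains no nonzero integer vector if $r<1$, and at most $(3r)^d$ of them otherwise. Therefore
$$\mathbb E\,\#\big(\Lambda\cap S\setminus\{0\}\big)=\int\#\{m\ne0:\|m\|\le r(\theta)\}\,\mathrm d\sigma(\theta)\le3^d\int r^d\,\mathrm d\sigma=c_1\operatorname{Vol}S.\qquad∎$$

The reverse inequality fails for bodies contained in the open unit ball. We now show that it holds as soon as $S$ is long enough in one direction.

**Lemma 3.2.** *Let $R_0=2d^{3/2}$. If a symmetric body $S$ is not contained in the centered ball of radius $R_0$, then*
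$$\mathbb P(\Lambda\cap S\ne\{0\})\ge c\min(1,\operatorname{Vol}S).$$

*Proof.* By John's theorem, in suitable orthonormal coordinates, $S$ contains a box $\Pi=\prod_j[-a_j,a_j]$ with
$$a_1\ge\dots\ge a_d,\qquad a_1\ge2\sqrt d,\qquad S\subset d\,\Pi.$$
If $\prod_ja_j\ge1$, Minkowski's theorem shows that the probability equals $1$. We assume from now on that $\prod_ja_j<1$.

*Step 1: a larger box.* By continuity, there is $\beta$ with $a_d<\beta\le a_1/(2\sqrt d)$ such that the numbers $b_j=\max(a_j,\beta)$ satisfy
$$\frac{a_1}2\prod_{j\ge2}b_j=1. \tag{3.2}$$
The box $T=[-a_1/2,a_1/2]\times\prod_{j\ge2}[-b_j,b_j]$ has volume $2^d$, so it always contains a nonzero vector of $\Lambda$.

Fix $\varepsilon\in(0,1/2)$, depending only on $d$, with $c_12^{d+1}\varepsilon\le1/2$. By Lemma 3.1, the box $T\cap\{|x_1|\le\varepsilon a_1\}$ contains a nonzero vector of $\Lambda$ with probability at most $1/2$. Since $\Lambda=-\Lambda$, it follows that with probability at least $1/2$,
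$$\text{there exists }x\in\Lambda\cap T\text{ with }x_1\ge\varepsilon a_1. \tag{3.3}$$

*Step 2: rotating $x$ into $\Pi$.* Let $J=\{j\ge2:a_j<\beta\}$ and $q=\#J\ge1$. Let $F$ be the subspace spanned by $e_1$ and the vectors $e_j$, $j\in J$. Let $G=SO(F)$ act trivially on $F^\perp$, and let $\nu$ be its Haar probability measure. Consider the set
$$Z=\{\theta\in F:\|\theta\|=1,\ \theta_1>0,\ |\theta_j|\le a_j/a_1\text{ for }j\in J\}.$$
Since $\sqrt d\,\beta/a_1\le1/2$, its normalized spherical measure is at least $c\prod_{j\in J}(a_j/a_1)$.

Take $x$ as in (3.3), let $y$ be its projection onto $F$, and put $\hat y=y/\|y\|$. Then $\varepsilon a_1\le\|y\|\le a_1$. Suppose that $g\in G$ satisfies $g\hat y\in Z$. The coordinates of $gx$ with index in $J\cup\{1\}$ are at most $a_j$ in absolute value. The other coordinates are unchanged, and for them $b_j=a_j$. Hence $gx\in\Pi$.

Such a rotation $g$ moves $e_1$ very little. Indeed, a unit vector $\theta\in F$ with $\theta_1>0$ satisfies $\|\theta-e_1\|^2\le2\sum_{j\in J}\theta_j^2$. Applying this to $\hat y$ and to $g\hat y$, we get
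$$\|ge_1-e_1\|\le\|e_1-\hat y\|+\|g\hat y-e_1\|\le c_2\beta/a_1,\qquad c_2=\sqrt{2d}\,(1+1/\varepsilon).$$
Define the deterministic set $\mathcal G=\{g\in G:\|ge_1-e_1\|\le c_2\beta/a_1\}$. Since $g\hat y$ is uniform on the unit sphere of $F$ under $\nu$, we have shown that, on the event (3.3),
$$\nu\{g\in\mathcal G:g\Lambda\cap\Pi\ne\{0\}\}\ge c\prod_{j\in J}\frac{a_j}{a_1}. \tag{3.4}$$

*Step 3: averaging.* For each $g$, the lattice $g\Lambda$ has the same law as $\Lambda$. Taking expectations in (3.4) therefore gives
$$\nu(\mathcal G)\,\mathbb P(\Lambda\cap\Pi\ne\{0\})\ge\frac c2\prod_{j\in J}\frac{a_j}{a_1}.$$
Moreover, $\nu(\mathcal G)\le c'(\beta/a_1)^q$. Using (3.2), we conclude that
$$\mathbb P(\Lambda\cap\Pi\ne\{0\})\ge c\prod_{j\in J}\frac{a_j}\beta=c\prod_{j\ge2}\frac{a_j}{b_j}=\frac c2\prod_{j\ge1}a_j\ge c'\operatorname{Vol}S.\qquad∎$$

### 3.2 The probability of missing a point

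We recall Khinchine's flatness theorem, stated for our lattice.

**Theorem 3.3** (see [KL88]). *There exists $\omega$, depending only on $d$, with the following property. If the interior of a convex body $C$ contains no point of $L$, then there is $m\in\Lambda\setminus\{0\}$ such that*
$$\max_C\langle m,\cdot\rangle-\min_C\langle m,\cdot\rangle\le\omega.$$

Together with the two previous lemmas, it gives the main estimate of this section. Put $\delta_0=1/(8dR_0)$.

**Proposition 3.4.** *For every $x\in\operatorname{int}K$,*
$$\mathbb P(x\notin I(K))\le\frac{c}{1+u(x)}.$$
*If moreover $\operatorname{dist}(x,\partial K)\le\delta_0$, then*
$$\mathbb P(x\notin I(K))\ge\frac{c'}{1+u(x)}.$$

*Proof.* If $x\notin I(K)$, some closed half-space $H$ with $x\in\partial H$ is disjoint from $I(K)$. The body $(x+B(x))\cap H$ then contains no point of $L$. This body contains $x$, and together with its reflection in $x$ it covers $x+B(x)$. Theorem 3.3 thus provides $m\in\Lambda\setminus\{0\}$ with $h_{B(x)}(m)\le\omega$, that is, $m\in\omega B(x)^\circ$. By Lemma 3.1 and (2.1), this has probability at most $c/u(x)$. The upper bound follows.

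For the lower bound, let $S=\frac1{4d}B(x)^\circ$. The largest centered ball in $B(x)$ has radius at most $\delta_0$, so $S$ contains a vector of length at least $2R_0$. By Lemma 3.2 and (2.1), there exists $m\in\Lambda\cap S\setminus\{0\}$ with probability at least $c/(1+u(x))$.

Condition on a rotation $\rho$ for which such an $m$ exists. The body $x+dB(x)$ lies in the slab $\{z:|\langle m,z-x\rangle|\le1/4\}$. For all $p\in L$, the number $\langle m,p-x\rangle$ is congruent modulo $1$ to $\langle m,t-x\rangle$, which is uniform in $\mathbb R/\mathbb Z$. So the slab contains no point of $L$ with conditional probability $1/2$. In that case, Lemma 2.2 shows that $K\cap L$ lies in the complement of $H_x$. This complement is convex and does not contain $x$, so $x\notin I(K)$. ∎

## 4 Faces contained in lattice-free caps

In this section we prove one estimate that gives both bounds of Theorem 1.1. By (3.1), almost surely no point of $L$ lies on $\partial K$, and we work on this event. A cap is called *free* if its interior contains no point of $L$. By a *face* we mean a nonempty face of dimension at most $d-1$. This includes $I(K)$ itself when it is nonempty and not full-dimensional.

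Every face of $I(K)$ is contained in a free cap. Indeed, it lies in a supporting hyperplane of $I(K)$, and this hyperplane meets $\operatorname{int}K$.

For $A\ge1$, let $N_A$ be the number of faces of $I(K)$ that are contained in a free cap with at least $A$ points of $L$. In particular, $N_1$ is the total number of faces.

**Proposition 4.1.** *For every convex body $K$ and every $A\ge1$,*
$$\mathbb EN_A\le cA^{-\frac1{d+1}}\,W(1).$$

The proof requires a deterministic bound for the number of faces of a lattice polytope. It is due to Andrews [A63] for vertices and to Bárány and Larman for all faces.

**Theorem 4.2** ([BL98]). *Let $j\ge2$. A $j$-dimensional polytope $Q\subset\mathbb R^j$ with vertices in $\mathbb Z^j$ satisfies $f_k(Q)\le c_j\operatorname{Vol}_j(Q)^{\frac{j-1}{j+1}}$ for $0\le k\le j-1$.*

The polytopes that we meet may be lower-dimensional, so we restate this bound without reference to volume. Let $f(Q)$ denote the number of nonempty faces of $Q$ of all dimensions, including $Q$ itself.

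**Lemma 4.3.** *Let $Q$ be a nonempty polytope with vertices in $L$, and let $D=\#(\Lambda\cap(Q-Q))$. Then $f(Q)\le cD^{\frac{d-1}{d+1}}$.*

*Proof.* Let $j=\dim Q$. If $j\le1$, then $f(Q)\le3$ and $D\ge1$. Otherwise, let $\Lambda'$ be the intersection of $\Lambda$ with the linear span of $Q-Q$. Normalize the $j$-dimensional volume so that $\Lambda'$ has covolume $1$.

The volume of $Q$ is the average number of points of $\Lambda'$ in a translate of $Q$ within that span. Subtracting one such point from all of them shows that this number never exceeds $D$. Hence the volume of $Q$ is at most $D$, and Theorem 4.2 applies. ∎

*Proof of Proposition 4.1.* For $z\in\operatorname{int}K$, put $B^*(z)=(2d+1)B(z)$ and
$$Q(z)=\operatorname{conv}\big(L\cap K\cap(z+B^*(z))\big),\qquad D(z)=\#\big(\Lambda\cap2B^*(z)\big).$$
For a constant $\gamma$ to be chosen in Step 1, let $\mathcal F(z)$ be the event that $\gamma B(z)^\circ$ contains a nonzero vector of $\Lambda$. Both $D(z)$ and $\mathcal F(z)$ depend only on $\rho$.

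*Step 1: localization.* Let $G$ be a face counted by $N_A$. Choose a free cap $C\supset G$ with at least $A$ points of $L$, and let $z\in\operatorname{core}(C)$. Lemma 2.6 has three consequences.

- We have $C\subset z+B^*(z)$, so $G\subset Q(z)\subset I(K)$. Hence $G$ is a face of $Q(z)$.
- The differences of points of $C\cap L$ belong to $\Lambda\cap2B^*(z)$. Hence $D(z)\ge A$.
- The interior of the ellipsoid $g+E$ in (2.4) contains no point of $L$. By Theorem 3.3, $2h_E(m)\le\omega$ for some $m\in\Lambda\setminus\{0\}$. Since $B(z)\subset cE$, the event $\mathcal F(z)$ occurs, provided that $\gamma=\gamma(d)$ is large enough.

The last assertion of Lemma 2.6 gives
$$1\le c\int_{\operatorname{core}(C)}\frac{\mathrm dz}{u(z)}.$$
Summing this inequality over the faces $G$, we obtain
$$N_A\le c\int_K f(Q(z))\,\mathbf 1_{\{D(z)\ge A\}}\,\mathbf 1_{\mathcal F(z)}\,\frac{\mathrm dz}{u(z)}, \tag{4.1}$$
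with the convention $f(\varnothing)=0$.

*Step 2: averaging over the translation.* Fix $z$ and $\rho$, and write $u=u(z)$ and $D=D(z)$. Suppose that $Q(z)$ is nonempty, and pick $p\in L\cap(z+B^*(z))$. Then the $D$ points of $p+(\Lambda\cap2B^*(z))$ belong to $L\cap(z+3B^*(z))$. By (3.1) and Markov's inequality,
$$\mathbb P(Q(z)\ne\varnothing\mid\rho)\le c\min(1,u/D).$$
Since $Q(z)-Q(z)\subset2B^*(z)$, Lemma 4.3 yields
$$\mathbb E[f(Q(z))\mid\rho]\le cD^{\frac{d-1}{d+1}}\min(1,u/D).$$
We have $\min(1,u/D)\le(u/D)^b$ for $b=1$ and for $b=d/(d+1)$. In both cases, the resulting exponent of $D$ is at most $-1/(d+1)$. Therefore
$$\mathbf 1_{\{D\ge A\}}\,\mathbb E[f(Q(z))\mid\rho]\le cA^{-\frac1{d+1}}\min\big(u,u^{\frac d{d+1}}\big). \tag{4.2}$$

*Step 3: averaging over the rotation and summing the scales.* By Lemma 3.1 and (2.1), $\mathbb P(\mathcal F(z))\le c\min(1,1/u(z))$. Inserting this estimate and (4.2) into (4.1), we get
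$$\mathbb EN_A\le cA^{-\frac1{d+1}}\int_K\min\big(1,u(z)^{-1-\frac1{d+1}}\big)\,\mathrm dz.$$
By Lemma 2.4, the last integral is at most
$$W(1)+\sum_{i\ge0}2^{-i(1+\frac1{d+1})}W(2^{i+1})\le W(1)\Big(1+2c_0\sum_{i\ge0}2^{-\frac i{d+1}}\Big).$$
The series converges, which completes the proof. ∎

## 5 Proofs of the main results

We use the following estimates from [BL88]. For every convex body of volume $1$ and every $\varepsilon>0$ smaller than a constant depending only on $d$,
$$c\,\varepsilon\log^{d-1}(1/\varepsilon)\le\operatorname{Vol}\{v\le\varepsilon\}\le c'\varepsilon^{\frac2{d+1}}. \tag{5.1}$$
The left-hand side gives the exact order for a polytope (see also [S91]). The right-hand side gives the exact order for a body with $\mathcal C^2$ boundary and positive curvature.

### 5.1 Proof of Theorem 1.1

Since $f_k(I(K))\le N_1$, the upper bound follows from Proposition 4.1 and Lemma 2.4. We turn to the lower bound.

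*Step 1: vertices.* If $x\in L$, then $L=x+\Lambda$. So (3.1) gives
$$\mathbb Ef_0(I(K))=\int_K\mathbb P\big(x\text{ is a vertex of }\operatorname{conv}(K\cap(x+\Lambda))\big)\,\mathrm dx.$$
Suppose that $\Lambda\cap dB(x)=\{0\}$. By Lemma 2.2, $x$ is then the only point of $K\cap(x+\Lambda)$ in $H_x$, so it is a vertex. By Lemma 3.1, this happens with probability at least $1/2$ when $u(x)\le\tau_0:=\min(1,(2c_1d^d)^{-1})$. Using Lemma 2.4, we deduce that
$$\mathbb Ef_0(I(K))\ge\tfrac12W(\tau_0)\ge c_3W(1). \tag{5.2}$$

*Step 2: from vertices to $k$-faces.* Fix $A\ge1$, and call a vertex *heavy* if it belongs to a free cap with at least $A$ points of $L$. There are at most $N_A$ heavy vertices.

Suppose first that $I(K)$ is full-dimensional. Every vertex belongs to some $k$-face, and every $k$-face lies in a free cap. Hence a $k$-face that contains a non-heavy vertex has fewer than $A$ vertices. The number of non-heavy vertices is therefore at most $Af_k(I(K))$.

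Suppose now that $I(K)$ is nonempty and not full-dimensional. It then lies in a single free cap, so either all its vertices are heavy or it has fewer than $A$ vertices.

In all cases,
$$f_0(I(K))\le N_A+Af_k(I(K))+A. \tag{5.3}$$
By Proposition 4.1, we can choose $A$, depending only on $d$, so that $\mathbb EN_A\le\frac12c_3W(1)$. Taking expectations in (5.3) and using (5.2), we obtain
$$\mathbb Ef_k(I(K))\ge\frac{c_3}{2A}W(1)-1.$$
Finally, Lemma 2.4 and (5.1), after rescaling, give $W(1)\asymp w(K)\ge c\log^{d-1}(\operatorname{Vol}K)$ when the volume is large. The term $-1$ is thus absorbed once $\operatorname{Vol}K\ge V_0$. ∎

### 5.2 Proof of Theorem 1.2

By Fubini's theorem,
$$\mathbb E\operatorname{Vol}(K\setminus I(K))=\int_K\mathbb P(x\notin I(K))\,\mathrm dx.$$
The upper bound follows from the first part of Proposition 3.4. The second part bounds this integral from below by
$$c\int_{\{x\in K:\ \operatorname{dist}(x,\partial K)\le\delta_0\}}\frac{\mathrm dx}{1+u(x)},$$
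and Lemma 2.5 with $\delta=\delta_0$ completes the proof. ∎

### 5.3 Proof of Corollary 1.3

The statements on face numbers follow from Theorem 1.1 and (5.1). For the missed volume, Theorem 1.2 and Fubini's theorem give
$$\mathbb E\operatorname{Vol}(K\setminus I(K))\asymp\int_0^\infty\frac{W(s)}{(1+s)^2}\,\mathrm ds. \tag{5.4}$$
By Lemma 2.4, (5.1) and rescaling, we have, for large $V$,
$$W(s)\le cV^{\frac{d-1}{d+1}}s^{\frac2{d+1}}\quad(s>0),\qquad W(s)\ge c'\,s\log^{d-1}V\quad(1\le s\le\sqrt V).$$
Since $2/(d+1)<1$, inserting these bounds into (5.4) gives the two general inequalities.

If $K$ is a dilate of a fixed polytope $P$, then $W(s)\le C_P\,s\log^{d-1}(e+V/s)$ for $s\le V$, and $W(s)\le V$ for all $s$. The integral in (5.4) is then $O(\log^dV)$. If $K$ is a dilate of a fixed smooth and positively curved body, the integral is at least $W(1)/2$, which is of order $V^{\frac{d-1}{d+1}}$. ∎

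## 6 Concluding remarks

We close with two consequences of the proofs and two limitations.

- *Comparison with Efron's identity.* For independent points, the missed volume and the number of vertices determine each other [E65]. For lattice points, (5.4), Lemma 2.4 and Theorem 1.1 show that, for large $V=\operatorname{Vol}K$,
$$c\le\frac{\mathbb E\operatorname{Vol}(K\setminus I(K))}{\mathbb Ef_0(I(K))}\le c'\log V.$$
Smooth positively curved bodies attain the order on the left, and polytopes attain the order on the right. The discrepancy found in the plane in [BM05] is therefore present in every dimension, and it never exceeds one logarithm.

- *Other random lattices.* We have used only that $\Lambda$ has covolume $1$ and a rotation-invariant law, and that Lemma 3.1 holds for $\Lambda$ and for its dual. The dual lattice replaces $\Lambda$ in Lemma 3.2, in Theorem 3.3, in the proof of Proposition 3.4 and in the event $\mathcal F(z)$. By Siegel's mean value theorem [S45], Theorems 1.1 and 1.2 thus also hold for a Haar-random unimodular lattice with a uniform translation.

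- *Large faces.* The proof of Proposition 4.1 works with any exponent smaller than $2/(d+1)$ in place of $1/(d+1)$, with a constant depending on that exponent. We have not determined the best possible decay in $A$.

- *Constants and fluctuations.* Our results give expectations up to constant factors, uniformly in $K$. The method yields neither limiting constants nor variances.

## References

[A63] G. E. Andrews, A lower bound for the volume of strictly convex bodies with many boundary lattice points, *Trans. Amer. Math. Soc.* 106 (1963), 270–279.

[B89] I. Bárány, Intrinsic volumes and $f$-vectors of random polytopes, *Math. Ann.* 285 (1989), 671–699.

[B08] I. Bárány, Random points and lattice points in convex bodies, *Bull. Amer. Math. Soc.* 45 (2008), 339–365.

[BL88] I. Bárány and D. G. Larman, Convex bodies, economic cap coverings, random polytopes, *Mathematika* 35 (1988), 274–291.

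[BL98] I. Bárány and D. G. Larman, The convex hull of the integer points in a large ball, *Math. Ann.* 312 (1998), 167–181.

[BM05] I. Bárány and J. Matoušek, The randomized integer convex hull, *Discrete Comput. Geom.* 33 (2005), 3–25.

[E65] B. Efron, The convex hull of a random set of points, *Biometrika* 52 (1965), 331–343.

[KL88] R. Kannan and L. Lovász, Covering minima and lattice-point-free convex bodies, *Ann. of Math.* 128 (1988), 577–602.

[M52] A. M. Macbeath, A theorem on non-homogeneous lattices, *Ann. of Math.* 56 (1952), 269–293.

[NR21] B. H. Ngoc and M. Reitzner, Expected mean width of the randomized integer convex hull, *Mathematika* 67 (2021), 422–433.

[RS63] A. Rényi and R. Sulanke, Über die konvexe Hülle von $n$ zufällig gewählten Punkten, *Z. Wahrscheinlichkeitstheorie Verw. Gebiete* 2 (1963), 75–84.

[S45] C. L. Siegel, A mean value theorem in geometry of numbers, *Ann. of Math.* 46 (1945), 340–347.

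[S91] C. Schütt, The convex floating body and polyhedral approximation, *Israel J. Math.* 73 (1991), 65–77.
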